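# Noise and Transconductance of a Quantum Point Contact with a Fluctuating Impurity of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scatterer hopping inside a quantum point contact produces telegraph noise. Hessling *et al.* calculated this noise for a single passage between two scatterers and found numerically that it resembles the square of the transconductance. We include all multiple reflections, for any number of modes, and turn the resemblance into inequalities. Averaged over a gate sweep in a long channel, the noise is bounded from below by the squared gate response, at finite temperature and bias, with a constant that does not depend on the scatterers. The bound is lost only at resonances involving finitely many integer combinations of the mode wave numbers. In linear response we determine these resonances and the optimal dependence on the detuning from them. At one such resonance a three-mode contact has no telegraph noise, although its conductance oscillates by a full quantum. A reverse bound also holds, and it is uniform in the hopping distance at zero temperature but not at finite temperature.

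## I. Introduction

The conductance of a coherent sample is sensitive to the position of a single impurity [1], and switching noise is a familiar feature of quantum point contacts (QPCs) [2]. If a defect merely shifts the effective gate voltage by a small amount, the noise is proportional to the squared transconductance by the chain rule. If the defect is itself a scatterer inside the channel, this argument fails. A displacement changes the phase of each mode in proportion to its wave number, whereas a gate changes it in proportion to its time of flight.

Hessling, Galperin, Jonson, Shekhter and Zagoskin [3] studied the second situation within the mode-mixing model of Ref. [4]. Keeping one passage between two scatterers, they obtained the noise spectrum. Their five-mode calculation showed a qualitative similarity between the noise and the squared transconductance. They also suggested that there could be favorable cases with weak noise and a large transconductance.

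Later work has taken other directions. Reference [5] treats many fluctuators acting as a random gate voltage. The counting statistics of a switching conductor is known when the transmission in each state is given [6,7]. The quantum flicker noise law of Ref. [8] describes defects in the electrodes to lowest order in their reflection amplitudes. Recent lower bounds on noise [9,10] concern the thermal and shot noise of a static conductor. To our knowledge, no inequality relates the noise of a mobile scatterer to the transconductance.

The purpose of this paper is to prove such inequalities for scatterers of any strength and to find out when they fail. The main difficulty is uniformity. Strong scatterers produce arbitrarily narrow transmission peaks, so arbitrarily high harmonics of the mode phases must be controlled.

Section II describes the model. Section III contains the exact noise intensity, the bounds (18)–(20), and examples showing their limits. The results are discussed in Section IV.

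## II. The model

As in Refs. [3,4], an adiabatic channel of width $d(x)$ carries $N$ modes between two scatterers, placed at $x_L$ and $x_R=x_L+L$. In one passage, mode $j$ gains the phase

$$
\sigma_j=\int_{x_L}^{x_R}k_j\,dx,\qquad 
k_j=k_F\sqrt{E/E_F-u-\varepsilon_j(x)},\qquad 
\varepsilon_j=\Big(\frac{\pi j}{k_Fd(x)}\Big)^2, \tag{1}
$$

where $u$ is the dimensionless gate voltage. We retain the physical assumptions of Ref. [3]. The electrons are independent, and the bias $V$ enters through the reservoir distributions. The energy, the gate voltage and the impurity position enter only through the phases (1).

Each scatterer has a unitary $2N\times2N$ scattering matrix. Let $t_L,t_R$ be the left-to-right transmission blocks. Let $A$ and $B$ be the reflection blocks of the left and right scatterer for waves arriving from the region between them. Any $A$ and $B$ of norm at most one can occur, since every such matrix is a block of a unitary matrix of twice its size.

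Put $z_j=e^{i\sigma_j}$ and $U=\mathrm{diag}(z_j)$. Summing over all reflections gives the transmission matrix $t=t_RWt_L$, with $W=(1-UAUB)^{-1}U$. The total transmission and the current are

$$
\mathcal T(\sigma)=\mathrm{Tr}\big[(1-B^\dagger B)\,W(1-AA^\dagger)W^\dagger\big],\qquad 
I=\frac{e}{\pi\hbar}\int dE\,\delta n_F(E)\,\mathcal T, \tag{2}
$$

where $\delta n_F$ is the difference of the reservoir Fermi functions.

The formula of Ref. [3] results from replacing $W$ by $U$. The omitted terms need not be small even for weak scatterers. The round-trip term $2\,\mathrm{Re}\,\mathrm{Tr}(UAUB)$ is of second order in the reflection amplitudes, while the single-passage interference term $\mathrm{Tr}(B^\dagger B\,UAA^\dagger U^\dagger)$ is of fourth order.

The denominator of $W$ is the polynomial

$$
p(z)=\det(1-UAUB)=\sum_m p_m z^m ,\qquad p_0=1 . \tag{3}
$$

It has no zeros when all $|z_j|<1$, and $|p|\le2^N$ when all $|z_j|\le1$. We assume only that there are no perfectly trapped states, so that $p\neq0$ for real phases. Transmission peaks may be arbitrarily narrow.

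## III. Low-frequency noise

### A. General consideration

Let the right scatterer hop between the positions $x_R\pm l/2$. The two states differ in energy by $\Delta$, and the sum $\Gamma$ of the switching rates is small compared with the inverse dwell time of the electrons. The current then jumps between two values $I_\pm$ given by Eq. (2). The standard telegraph calculation [3,11] yields

$$
S(\omega)=\frac{\Lambda^2}{\cosh^2(\Delta/2k_BT)}\,\frac1\pi\frac{\Gamma}{\Gamma^2+\omega^2},\qquad \Lambda=\tfrac12(I_+-I_-). \tag{4}
$$

All information about the contact is contained in $\Lambda$.

We consider a long channel, meaning $k_FL\to\infty$ at fixed shape and fixed values of

$$
w=\frac{k_Fl}{2},\qquad \theta=\frac{\pi k_BTL}{\hbar v_F},\qquad v=\frac{eVL}{2\hbar v_F}.
$$

The phases may then be linearized. This introduces two vectors with positive components, evaluated at the Fermi energy:

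$$
a_j=\frac{k_j(x_R)}{k_F},\qquad b_j=\frac1L\int_{x_L}^{x_R}\frac{k_F}{k_j}\,dx . \tag{5}
$$

The displacement $\pm l/2$ shifts $\sigma$ by $\pm wa$. The gate step $\mp l/L$ shifts it by $\pm wb$. We compare $\Lambda$ with the transconductance $G=\partial I/\partial u$ and with its finite-step version

$$
D=\tfrac12\big[I(u-l/L)-I(u+l/L)\big].
$$

For short hops, $D\simeq-(l/L)G$.

During a gate sweep $\Lambda$ passes repeatedly through zero, in general not at the zeros of $G$. We therefore compare averages. A bar denotes the average over a gate interval, with $L\to\infty$ taken first and the interval then shrunk to the operating point.

This average equals the average over independent uniform phases, as is familiar for quantum graphs [12]. To see this, let $n\neq0$ be an integer vector. The average of $e^{in\cdot\sigma}$ tends to zero provided the analytic function $n\cdot b(u)$ does not vanish identically. If it did vanish, its expansion at $u\to-\infty$ would show that all moments of $\sum_jn_jP_j$ are zero, where $P_j$ is the distribution of $\varepsilon_j(x)$ along the channel. This compactly supported signed measure would then be zero. That is impossible, because the highest mode with $n_j\ne0$ reaches values of $\varepsilon$ that the others do not.

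### B. Analytical expression for the noise intensity

Expand the transmission as $\mathcal T=\overline{\mathcal T}+\sum_n c_ne^{in\cdot\sigma}$, with $c_0=0$. Since $\mathcal T$ is real and unchanged by $U\to-U$, we have $c_{-n}=c_n^*$, and $c_n=0$ when $\sum_j n_j$ is odd. To each site $n$ of the integer lattice we assign

$$
X=n\cdot b,\qquad Y=n\cdot a .
$$

The energy integral in Eq. (2) multiplies harmonic $n$ by $eVF(X)$, where

$$
F(X)=\frac{\theta X}{\sinh\theta X}\,\frac{\sin vX}{vX}.
$$

With $I_0=e^2V/\pi\hbar$ we obtain, to all orders in the scattering,

$$
\Lambda=iI_0\sum_nc_nF(X)\sin(wY)\,e^{in\cdot\sigma}. \tag{6}
$$

Keeping only the single-passage harmonics recovers the amplitude of Ref. [3]. The quantity $D$ is given by the same series with $\sin wX$ in place of $\sin wY$. Hence

$$
\begin{aligned}
\overline{\Lambda^2}&=I_0^2\sum_n|c_n|^2F^2\sin^2wY,\\
\overline{D^2}&=I_0^2\sum_n|c_n|^2F^2\sin^2wX,\\
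\overline{G^2}&=I_0^2\,(k_FL/2)^2\sum_n|c_n|^2F^2X^2 .
\end{aligned} \tag{7}
$$

For arbitrary coefficients these sums would be unrelated. The coefficients of a transmission function, however, obey a recurrence.

Let $\mathbf U=U\oplus U$ and $\mathbf K=\begin{pmatrix}0&A\\B&0\end{pmatrix}$. Then $p=\det(1-\mathbf{UK})$, and $W$ is the upper left block of $(1-\mathbf{UK})^{-1}\mathbf U$. By Cramer's rule, $p$ and the elements of $pW$ are determinants in which $z_j$ enters only two rows, each linearly. They are therefore polynomials of degree at most two in each $z_j$.

On real phases $1/p(z)$ is the uniform limit of $1/p(rz)$ as $r\uparrow1$. It thus contains only harmonics with $n\ge0$; inequalities between vectors are meant componentwise. It follows that $t_{jk}^*$ contains only harmonics with $n\le0$, and that $p\,\mathcal T=\sum_{jk}(p\,t_{jk})\,t_{jk}^*$ contains no harmonic with some $n_j>2$. In other words,

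$$
\sum_{m\ge0}p_m\,c_{n-m}=0\qquad\text{whenever }\max_jn_j>q, \tag{8}
$$

with $q=2$. Relations of this type are known from the theory of autoregressive filters [13].

For finite bias we also need the sequence

$$
c_n'=c_n\,\frac{\sin vX}{v}. \tag{9}
$$

These are the coefficients of $[\mathcal T(\sigma+vb)-\mathcal T(\sigma-vb)]/2iv$. The same argument shows that they obey Eq. (8) with $q=4$ and with $p$ replaced by $p(\sigma+vb)\,p(\sigma-vb)$.

In both cases the polynomial is even, has degree at most $q$ in each variable, and equals one at $z=0$. It has no zeros for $|z_j|<1$ or for real phases, and $\sum|p_m|^2\le2^{qN}$. Nothing else about the scatterers will be used.

### C. Bounds for arbitrary scatterers

Let $\mathcal N_q$ be the finite set of nonzero integer vectors with all $|n_j|\le q$ and with $\sum_jn_j$ even. Define the detuning

$$
\delta_q=\min_{n\in\mathcal N_q}\frac{|\sin(w\,n\cdot a)|}{w}. \tag{10}
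$$

For short hops it tends to $\min|n\cdot a|$. We call $\delta_q=0$ a resonance.

Fix any $M\ge1$ and suppose $w,\theta\le M$. Below, $C$ and $c$ denote positive constants depending only on $N$, $a$, $b$ and $M$.

Until the last step, $c_n$ stands for either of the two sequences obeying Eq. (8). We use the weight

$$
\mu(X)=\Big(\frac{\theta X}{\sinh\theta X}\Big)^2(1+X^2)^{-\alpha},\qquad\alpha=0\text{ or }1,
$$

and the sum $\Sigma=\sum_n\mu\,|c_n|^2\sin^2wY$. The task is to show that the harmonics cannot concentrate where $\sin wY$ is small.

**Neighboring harmonics.** Suppose $\delta_q>0$, and call a site *quiet* if $|\sin wY|<w\delta_q/2$. A quiet site with $c_n\ne0$ lies outside $\mathcal N_q$. After replacing $n$ by $-n$ if necessary, Eq. (8) applies there and gives

$$
|c_n|^2\le2^{qN}\sum_{m\in\mathcal N_q,\ m\ge0}|c_{n-m}|^2 .
$$

None of the sites $n-m$ is quiet, because

$$
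w\delta_q\le|\sin wY_m|\le|\sin wY_n|+|\sin wY_{n-m}|.
$$

Since $|d\ln\mu/dX|\le2\theta+1$, the weights at $n$ and $n-m$ differ by a bounded factor. Each site is used a bounded number of times. Summing over $n$, we find

$$
w^2\delta_q^2\sum_n\mu\,|c_n|^2\le C\,\Sigma . \tag{11}
$$

This suffices for long hops. For short hops and narrow peaks we need an estimate that reaches over many lattice spacings.

**Distant harmonics.** Let $f$ be a vector with positive components, let $Z=n\cdot f$, and let $\rho\ge3q|f|_1$, where $|f|_1=\sum_jf_j$. Let $\Omega$ be a set of sites with $Z\ge Z_0$. Let $\Omega'$ consist of the sites $n'$ that have $Z\ge Z_0-\rho$ and satisfy $n'\le n$ for some $n\in\Omega$. We show that if the recurrence (8) holds throughout $\Omega'$, then

$$
\sum_{\Omega}e^{-2(Z-Z_0)/\rho}|c_n|^2\le C\sum_{\Omega',\ Z<Z_0}|c_n|^2 . \tag{12}
$$

The argument is a lattice version of the weighted estimates for hyperbolic equations [14].

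Measure $Z$ from $Z_0$, and let $\hat p$ denote convolution with $p_m$. Both $\hat p$ and $\hat p^{-1}$ are causal, in the sense that their value at $n$ involves only sites $n'\le n$. Fix a smooth function $\chi_1(y)$ equal to $0$ for $y\le-2/3$ and to $1$ for $y\ge-1/3$. With $\chi=\chi_1(Z/\rho)$ we have the identity

$$
\chi c=\hat p^{-1}\chi\,\hat p\,c+\hat p^{-1}[\hat p,\chi]\,c .
$$

On $\Omega$ the left side equals $c$. The first term on the right vanishes there by causality and Eq. (8). The commutator involves only sites with $-\rho\le Z<0$. Thus $c=\hat p^{-1}[\hat p,\chi]c^0$ on $\Omega$, where $c^0$ is the restriction of $c$ to the sites on the right side of Eq. (12).

It remains to bound the operator $\mathsf Q=e^{-Z/\rho}\hat p^{-1}[\hat p,\chi]e^{Z/\rho}$ on square-summable sequences. Write $\chi_1'(y)=\int ds\,\phi(s)e^{isy}$, where $\phi$ decays faster than any power. Convolution is multiplication in the phase representation, so

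$$
\mathsf Q=\int ds\,\frac{\phi(s)}{is}\Big[1-\frac{p(z')}{p(z)}\Big]e^{isZ/\rho},\qquad 
z_j=e^{i\sigma_j-f_j/\rho},\quad z_j'=z_je^{isf_j/\rho}. \tag{13}
$$

The last factor in the integrand is unitary. Moreover,

$$
|z_j'-z_j|\le|z_j|\,|s|f_j/\rho\le|s|\,(1-|z_j|).
$$

Now change $z$ into $z'$ one component at a time. At each step $p$ is a polynomial in one variable with at most $q$ roots $\zeta$, none of them inside the unit disc. Each root contributes to $p(z')/p(z)$ a factor $1+(z_j'-z_j)/(z_j-\zeta)$, which differs from one by at most $|s|$. Therefore

$$
\|\mathsf Q\|\le\int ds\,|\phi(s)|\,\frac{(1+|s|)^{qN}-1}{|s|}.
$$

This bound is independent of $\rho$ and of the scatterers. Since $e^{-Z/\rho}\le e$ on the support of $c^0$, Eq. (12) follows.

**Shells in $X$.** Put

$$
\kappa=\max_j\frac{b_j}{a_j},\qquad R_0=18\kappa q|a|_1,\qquad w_0=\frac1{6q|a|_1}.
$$

Equation (8) holds whenever $X>q|b|_1$, and in particular for $X\ge R_0/2$. Suppose that $w\le w_0$ and $R\ge R_0$. Take $f=a$ and $\rho=\min(R/6\kappa,\,1/2w)$, which satisfies $\rho\ge3q|a|_1$.

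For each zero $Y_*$ of $\sin wY$, let $\Omega$ consist of the sites with $R\le X\le2R$ and $|Y-Y_*|\le\rho$. Set $Z_0=Y_*-\rho$. In passing from a site of $\Omega$ to a smaller site of $\Omega'$, $Y$ decreases by at most $3\rho$. Hence $X$ decreases by at most $3\kappa\rho\le R/2$, and Eq. (12) applies. It bounds the sum over $\Omega$ by the sum over the layer

$$
Y_*-2\rho\le Y<Y_*-\rho,\qquad R/2\le X\le2R .
$$

The layers belonging to different zeros are disjoint. In each layer, and at every site farther than $\rho$ from all the zeros, $|\sin wY|\ge2w\rho/\pi$. We conclude that

$$
\min(1,wR)^2\sum_{R\le X\le2R}|c_n|^2\le C\sum_{R/2\le X\le2R}|c_n|^2\sin^2wY . \tag{14}
$$

**The thermal tail.** Introduce

$$
\eta(X)=\min\{w(1+|X|),\ 1+\theta|X|\},\qquad R_1=\max(R_0,\,2/\theta).
$$

If $\theta=0$, then $R_1=\infty$ and this step is unnecessary. Otherwise $2\le\theta R_1\le C$. For $X\ge R_1$ we have $\eta(X)\le\eta(R_1)X/R_1$, and the exponential decay of $\mu$ gives

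$$
\mu(X)\eta(X)^2\le C\mu(R_1)\eta(R_1)^2e^{-2X/R_1}.
$$

On $[R_1,2R_1]$ the product $\mu\eta^2$ varies only by a bounded factor. Applying Eq. (12) with $f=b$, $\rho=R_1$ and $Z_0=2R_1$, we obtain

$$
\sum_{X\ge2R_1}\mu\eta^2|c_n|^2\le C\sum_{R_1\le X<2R_1}\mu\eta^2|c_n|^2 . \tag{15}
$$

**Combining the estimates.** We can now bound $\sum\mu\eta^2|c_n|^2$. By Eq. (15) and the symmetry $n\to-n$, only the range $0\le X\le2R_1$ need be considered. In this range $\eta\le C\min\{1,w(1+X)\}$.

If $w>w_0$, then $\eta\le Cw$ throughout the range, and Eq. (11) suffices. If $w\le w_0$, the same reasoning covers $X\le R_0$. We cover the remainder by shells with $R=R_0,2R_0,4R_0,\dots$, keeping $R\le2R_1$. The weight $\mu$ varies by a bounded factor on each interval $[R/2,2R]$, and each site belongs to at most three such intervals. Summing Eq. (14) with these weights, and using $\delta_q\le C$, we arrive at

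$$
\delta_q^2\sum_n\mu\,\eta^2|c_n|^2\le C\,\Sigma . \tag{16}
$$

To return to the measured quantities, let $\psi$ denote either $|\sin wX|$ or $\min(w,\theta)|X|$. In both cases $\psi\le\eta$ and $\psi\le w|X|$.

In linear response ($v=0$) we use the original coefficients, with $q=2$ and $\alpha=0$. Then $\mu=F^2$ and $I_0^2\Sigma=\overline{\Lambda^2}$.

At finite bias we use the coefficients (9), with $q=4$ and $\alpha=1$. Sites with $X=0$ have $c_n'=0$ and $\psi=0$. At all other sites $F^2|c_n|^2=\mu|c_n'|^2(1+X^2)/X^2$. Consequently $I_0^2\Sigma\le\overline{\Lambda^2}$, while

$$
\psi^2\,\frac{1+X^2}{X^2}\le w^2+\eta^2\le C\eta^2 . \tag{17}
$$

Inserting these relations into Eqs. (7) and (16) gives the main result. *For every pair of scatterers and for $w,\theta\le M$,*

$$
\boxed{\ \overline{\Lambda^2}\ \ge\ c\,\delta_q^2\ \overline{D^2}\ } \tag{18}
$$

$$
\boxed{\ \overline{\Lambda^2}\ \ge\ c\,\delta_q^2\,\min\Big(\frac lL,\frac{\pi k_BT}{E_F}\Big)^{2}\ \overline{G^2}\ } \tag{19}
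$$

*Here $q=2$ in linear response and $q=4$ at arbitrary bias. The constant $c$ does not depend on the scatterers, the hopping distance, the temperature or the bias.*

Dividing Eq. (18) by $l^2$ and letting $l\to0$ gives $L^2\,\overline{(\partial I/\partial x_R)^2}\ge c\,\delta_q^2\,\overline{G^2}$. This form holds at $T=0$ as well.

There is also a reverse bound in linear response. Let $\delta_2'$ be the detuning (10) formed with $b$ instead of $a$. For $\theta=0$ the two vectors enter Eq. (7) symmetrically and may be exchanged in Eq. (18). For $\theta>0$ the derivation of Eq. (11) remains valid with $\sin wX$ in place of $\sin wY$. Thus

$$
\overline{D^2}\ \ge\ c\,\delta_2'^{\,2}\ \overline{\Lambda^2}\times
\begin{cases}1,&\theta=0,\\ w^2,&0<\theta\le M.\end{cases} \tag{20}
$$

### D. Limits of the bounds

We now show that the detuning factor in Eq. (18) is unavoidable. For each $n\in\mathcal N_2$ we construct scatterers for which $\cos(n\cdot\sigma)$ is the only harmonic, either exactly or to leading order.

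Write $n=n^{(1)}-n^{(2)}$, where the two vectors are nonnegative and have disjoint supports. Form two interferometer arms starting at the left scatterer. Arm $i$ first goes out and back along each mode with $n^{(i)}_j=2$. It then passes once, in alternating directions, along each mode with $n_j^{(i)}=1$. Consecutive passages are joined by unit elements of $A$ or $B$, and all elements not specified are zero.

Let $s_i$ and $e_i$ be the first and last passage of arm $i$, and let $\zeta_i=\exp(in^{(i)}\cdot\sigma)$. The numbers of passages in the two arms have the same parity, which leaves three cases.

1. *Both numbers are odd.* The arms end at the right scatterer, and the last mode of each has an unused left-moving passage $g_i$. Add $2^{-1/2}(|s_1\rangle-|s_2\rangle)\langle g_1|$ to $A$ and $2^{-1/2}|g_2\rangle(\langle e_1|-\langle e_2|)$ to $B$. There are no closed loops, and
$$
\mathcal T=\text{const}+\tfrac14|\zeta_1+\zeta_2|^2=\text{const}+\cos^2(n\cdot\sigma/2). \tag{21}
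$$

2. *Both numbers are even and nonzero.* Add $\frac12(|s_1\rangle-|s_2\rangle)(\langle e_1|-\langle e_2|)$ to $A$. In each arm, reduce one element of $B$ from $1$ to $\beta<1$. The wave entering the arms from the left returns with amplitude
$$
r=\frac{\beta(\zeta_1+\zeta_2)/2-\beta^2\zeta_1\zeta_2}{1-\beta(\zeta_1+\zeta_2)/2}.
$$
Hence $\mathcal T=\text{const}-|r|^2=\text{const}-\frac12\beta^2\cos(n\cdot\sigma)+O(\beta^3)$.

3. *One arm is empty.* Close the other arm on itself with an element $\beta$ of $A$, and reduce one of its elements in $B$ to $\beta$. This is a Fabry–Pérot resonator, with $\mathcal T=\text{const}+2\beta^2\cos(n\cdot\sigma)+O(\beta^4)$.

Letting $\beta\to0$ in the last two cases, we find in linear response

$$
c\,\delta_2^2\ \le\ \inf_{A,B}\frac{\overline{\Lambda^2}}{\overline{D^2}}\ \le\ \frac{\sin^2(w\,n\cdot a)}{\sin^2(w\,n\cdot b)} \tag{22}
$$

for every $n\in\mathcal N_2$ for which the denominator is nonzero. Leaving aside harmonics to which the gate step is also insensitive, a lower bound therefore exists if and only if $\delta_2>0$. It vanishes quadratically as a resonance is approached.

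Resonances occur already for three modes in a channel of constant width, at $u=0$.

For $k_Fd=\pi\sqrt{945/104}$, the wave numbers are in the ratio $29:23:3$. The vector $n=(1,-1,-2)$ then has $n\cdot a=0$ and $n\cdot b\neq0$. The contact (21) has $\Lambda=0$ for every hopping distance, while its zero-temperature conductance oscillates with gate voltage by a full quantum.

That example breaks time-reversal symmetry, but this is not essential for suppressing the noise. For $k_Fd=\pi\sqrt{28/3}$ the ratio is $5:4:1$, and $n=(2,-2,-2)$ is resonant. Case 2 is then realized by the real symmetric matrices

$$
A=\begin{pmatrix}\frac12&-\frac12&0\\-\frac12&\frac12&0\\0&0&1\end{pmatrix},\qquad 
B=\begin{pmatrix}\beta&0&0\\0&0&\sqrt\beta\\0&\sqrt\beta&0\end{pmatrix},
$$

where the loss in the second arm is shared between two reflections. They give $\overline{\Lambda^2}/\overline{D^2}=O(\beta^2)$.

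Finally, the first line of Eq. (20) cannot be extended to $\theta>0$. Take $N=2$, $B=\beta\mathbb 1$ and $A=\begin{pmatrix}\beta&0\\\beta^2-1&\beta\end{pmatrix}$. Equation (2) gives

$$
\mathcal T=T_1+T_2-T_1T_2,\qquad T_j=\gamma\sum_{m=-\infty}^{\infty}\beta^{2|m|}e^{2im\sigma_j},\qquad\gamma=\frac{1-\beta^2}{1+\beta^2}.
$$

Thus $|c_{(2m,2m')}|=\gamma^2\beta^{2|m|+2|m'|}$ when $mm'\ne0$, and the coefficients on the axes are at most $\gamma$.

Let $w\to0$ at fixed $\theta>0$, and consider small $\gamma$. The thermal factor confines the sums to a strip around $X=0$. In $\sum|c_n|^2F^2X^2$ the axes contribute $O(\gamma^2)$ and the remaining sites $O(\gamma^3)$.

On the other hand, for each $m\le1/\gamma$ there is an $m'$ with $|X|\le b_2$. At that site $Y=2m(a_1-a_2b_1/b_2)+O(1)$, and the bracket is positive because $a_1>a_2$ and $b_1<b_2$. These sites contribute an amount of order $\gamma^4\sum_{m\le1/\gamma}m^2\sim\gamma$ to $\sum|c_n|^2F^2Y^2$. The ratio $\overline{\Lambda^2}/\overline{D^2}$ therefore diverges at least as $1/\gamma$.

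### E. Interference between pairs of modes

The best constants can be found when only pairs of modes interfere. Consider short hops in a channel of constant width, so that $b_j=1/a_j$. The single-passage formula of Ref. [3] contains the phases $\sigma_j-\sigma_k$, for which $Y/X=-a_ja_k$. The leading round-trip term contains the phases $\sigma_j+\sigma_k$, for which $Y/X=+a_ja_k$.

Keep one of these two families. Let $\lambda=a_ja_k$ range over $[\lambda_-,\lambda_+]$, and let $\langle\cdots\rangle$ denote the mean with weights $|c_n|^2F^2X^2$. Then $\overline{\Lambda^2}/\overline{D^2}=\langle\lambda^2\rangle$ and $|\overline{\Lambda D}|/\overline{D^2}=\langle\lambda\rangle$. The Kantorovich argument [15] starts from $(\lambda-\lambda_-)(\lambda_+-\lambda)\ge0$, which gives

$$
(\lambda_-+\lambda_+)\langle\lambda\rangle\ge\langle\lambda^2\rangle+\lambda_-\lambda_+\ge2\sqrt{\lambda_-\lambda_+\langle\lambda^2\rangle}.
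$$

Hence, at any temperature and bias,

$$
\lambda_-^2\le\frac{\overline{\Lambda^2}}{\overline{D^2}}\le\lambda_+^2,\qquad 
\frac{|\overline{\Lambda D}|}{\big(\overline{\Lambda^2}\;\overline{D^2}\big)^{1/2}}\ge\frac{2\sqrt{\lambda_-\lambda_+}}{\lambda_-+\lambda_+}. \tag{23}
$$

The first two bounds are attained by single extreme harmonics, and the last by a suitable mixture of the two.

For five modes at $k_Fd/\pi=5.5$, the single-passage family has $\lambda_+/\lambda_-\approx3.2$. The magnitude of the correlation coefficient is then at least $0.85$, whatever the mixing amplitudes. This gives a quantitative basis, for short hops, to the similarity noticed in Ref. [3].

## IV. Discussion and conclusions

The situation is simplest for two modes and short hops. The combinations $n\cdot a$ with $n\in\mathcal N_2$ are then multiples of $a_1$, $a_2$ and $a_1\pm a_2$. None of them vanishes, and the same is true for $b$. In the linear zero-temperature limit, the mean noise and the mean squared transconductance are therefore always comparable, however strong the scatterers are.

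For a general number of modes the conclusions are as follows.

- Away from resonances, no choice of scatterers can make the mean noise arbitrarily small relative to the mean squared gate response. This holds at finite temperature and at any bias within the model.
- The favorable situations anticipated in Ref. [3] can persist over many conductance oscillations near a resonance. In linear response these resonances are the zeros of $\sin(w\,n\cdot a)$ with $n\in\mathcal N_2$, and they occur at isolated gate voltages.
- At finite temperature the relation is asymmetric. Thermal averaging can remove narrow structure from the transconductance while leaving it in the noise of short hops.
- For an impurity with several positions, occupied with probabilities $\pi_i$, the total noise power is $\frac12\sum_{ij}\pi_i\pi_j(I_i-I_j)^2$. The bounds apply to each term.

The mathematical work closest to Eq. (16) concerns rational inner functions, the class to which scalar scattering phases belong. Bickel, Pascoe and Sola [16] showed that in two variables their partial derivatives have the same integrability, and that this can fail in more variables. The estimate needed here is of a different kind. It concerns the transmission probability, involves shifts along positive directions in any number of variables, and is uniform over all scatterers.

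Several limitations remain. The constants in Eqs. (18)–(20) have not been optimized and deteriorate rapidly with $N$, so they are most informative for contacts with few modes. At finite bias, $\delta_4>0$ is a sufficient condition, and we have not shown it to be necessary. The inequalities refer to the long-channel limit, and the length needed to reach that limit depends on the scatterers. Electron interactions and the back-action of the current on the impurity lie outside the model.
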